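\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\renewcommand\H{\mathbb H}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\ve{\varepsilon}
\newcommand\Kk[2]{K_{#1}^{\langle #2\rangle}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[Connective $K$-homology via unitaries]{Connective $K$-homology via unitary matrices of limited size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in all ten symmetry classes, the unitary matrices that commute up to $\ve$ with position operators on a finite complex $Y$, allowing only stabilizations of comparable size. For sizes between $\ve^{-k}$ and $\ve^{-k-1}$, the complete invariant lies in the homology of $Y$ with coefficients in a connective cover of $K$-theory. In particular, each group $ko_k(Y)$ is a group of homotopy classes of unitaries. We find, up to a constant factor, the least size needed to represent any $K$-homology class, torsion classes included. The classification carries over to almost commuting real, complex and quaternionic self-adjoint matrices.
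\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the unsuspended $E$-theory of Dadarlat and Loring \cite{DL}, the $K$-homology of a finite complex can be described by almost commuting matrices. Boersema and Loring \cite{BL} extended this theory to real $C^*$-algebras. They also described all ten $K$-groups by unitaries with symmetries, with a view to the ten-fold classification of topological insulators \cite{Kitaev}. These theorems do not bound the size of the matrices, or of the summands that must be added before two representatives of a class become homotopic.

In a finite model of an insulator the size is the number of orbitals, and it is limited. So we ask how large a matrix must be to carry a given invariant, and what the classification becomes when the size may grow only by a constant factor. We answer both questions. The classifying group turns out to change each time the size passes an integer power of $1/\ve$, where $\ve$ measures the commutators, and it runs through the connective covers of $K$-theory. Table~\ref{table} gives a condensed version.

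\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
size $n$ & classifying group\\ \hline\hline
$1\ll n\ll\ve^{-1}$ & $H_0(Y;KO_i(\R))$\\ \hline
$\ve^{-k}\ll n\ll\ve^{-k-1}$ & $\pi_i(Y_+\wedge\tau_{\ge i-k}KO)$\\ \hline
the same, with $i\equiv k \pmod 8$ & $ko_k(Y)$\\ \hline
$n\gg\ve^{-\dim Y}$ & $KO_i(Y)$\\ \hline
\end{tabular}
\medskip
\caption{Real systems of type $i$ and defect $\ve$. See Theorem~\ref{main}.}\label{table}
\end{table}

Fix $\F\in\{\R,\C,\H\}$ and $0\le i\le7$. A \emph{module} is a finite-dimensional Hilbert space over $\F$ with anticommuting self-adjoint unitaries $e_1,\dots,e_i$. A \emph{mass} is an invertible self-adjoint operator that anticommutes with each $e_a$. It is \emph{flat} if it is unitary. The eight real symmetry classes arise from $\F=\R$ and the two complex ones from $\F=\C$. We write $K_i(Y)$ for $KO_i(Y)$, $KU_i(Y)$ or $KO_{i+4}(Y)$ according as $\F$ is $\R$, $\C$ or $\H$.

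Let $Y$ be a union of faces of the cube $[0,1]^m$, with skeleta $Y^d$. Every finite complex has the homotopy type of such a space.

\begin{defn}
A \emph{system} on $Y$ is a quadruple $x=(V,X,H,H_0)$, where
\begin{itemize}
\item $V$ is a module;
\item $X=(X_1,\dots,X_m)$ are commuting self-adjoint operators on $V$, commuting with the $e_a$, whose joint spectrum lies in $Y$;
\item $H$ and $H_0$ are flat masses, and $H_0$ commutes with $X$.
\end{itemize}
Its \emph{size} is $\dim_\F V$, its \emph{defect} is $\max_j\|[X_j,H]\|$, and its \emph{sites} are the points of the joint spectrum. It is \emph{trivial} if $H=H_0$. Two systems are \emph{$(\ve,n)$-equivalent} if, after adding a trivial system to each, they are joined up to isomorphism by a path of systems on $Y$ of defect at most $\ve$ and size at most $n$.
\end{defn}

One should think of $H$ as a flattened Hamiltonian and of $H_0$ as an atomic limit, as in \cite{Loring}. Put
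\[
\Kk ik(Y)=\operatorname{image}\bigl(K_i(Y^k)\to K_i(Y^{k+1})\bigr).
\]
This is the $i$th homology group of $Y$ for the connective cover $\tau_{\ge i-k}K$ (Lemma~\ref{cover}).

\begin{thm}\label{main}
There are constants $c,C>0$, depending only on $m$, such that the following hold for $0<\ve\le c$ and $0\le k\le m$.
\begin{enumerate}
\item Every system $x$ on $Y$ of defect at most $\ve$ and size at most $c\,\ve^{-k-1}$ has an invariant $\gamma_k(x)\in\Kk ik(Y)$. It is additive, it vanishes on trivial systems, and it is constant along paths of such systems.
\item Every $\gamma\in\Kk ik(Y)$ is, for all small $\ve$, the invariant of a system of defect at most $\ve$ and size at most $C_\gamma\,\ve^{-k}$.
\item Two systems of defect at most $\ve$ and size at most $n\le c\,\ve^{-k-1}$ that have the same invariant are $(C\ve,\,C(n+\ve^{-k}))$-equivalent.
\end{enumerate}
For $k=\dim Y$ the bound $c\,\ve^{-k-1}$ on the size can be omitted.
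\end{thm}

It follows that the least size of a system representing a nonzero $\alpha\in K_i(Y)$ has order $\ve^{-k}$, where $Y^k$ is the first skeleton that carries $\alpha$. Theorem~\ref{size} gives an estimate that is uniform in $\alpha$. The classification also holds for self-adjoint matrices that commute with one another up to $\delta$, with $\ve=\sqrt\delta$ (Theorem~\ref{tuples}). The invariants $\gamma_k$ contain information that periodic $K$-theory misses. For instance, there are almost commuting matrices with trivial reduced $K$-homology class that can be deformed to commuting ones only after their size is multiplied by an arbitrarily high power of $1/\delta$ (Example~\ref{adams}).

Let us compare this with earlier work. Segal \cite{Segal} obtained connective $K$-homology from the homotopy groups of spaces of exactly commuting matrices. Here it appears already in the path components, and the degree is set by the size. Toyota \cite{Toyota} represents $K$-homology classes by finite matrices of small propagation, using controlled $K$-theory, in which stabilization is unrestricted. Boersema, Loring and Ruiz \cite{BLR} obtain almost commuting matrices from real $KK$-theory. For two almost commuting unitaries, the winding number of \cite{EL} is at most a constant times $n\delta$, and Voiculescu's matrices \cite{Voi} attain this order. Lubotzky and Salomon \cite{LS} recently used that trace estimate to prove flexible stability of $\Z^2$. Such estimates do not see torsion. The closest analogue of our size estimate is the relation between skeleta and Schatten-class smoothness of extensions, due to Douglas and Voiculescu \cite{DV} and to Gong \cite{Gong}. In physics, skeletal filtrations have been used to describe the decay of $D$-branes \cite{MMS} and to build insulators cell by cell \cite{OSS}. Theorem~\ref{main} gives these filtrations a quantitative meaning. We treat only path components, and we make no attempt to optimize the constants.

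Section~\ref{prelim} attaches a $K$-homology class to a system, using the results of \cite{BL}. Section~\ref{sec:stretch} contains the main construction, which stretches thin slabs of a system across the whole cube. It combines the Su--Schrieffer--Heeger chain \cite{SSH}, Kitaev's device of pairing a system with its inverse in two ways, and the averaging argument of Federer and Fleming \cite{FF}. In Section~\ref{sec:top} we remove a system from the top cells when its indices there vanish. Section~\ref{sec:main} proves Theorem~\ref{main}, Section~\ref{sec:tuples} treats almost commuting matrices, and Section~\ref{sec:ex} gives sharp sizes and examples.

\section{Preliminaries}\label{prelim}

The constants $c$ and $C$ may change from line to line. A cube has finitely many subcomplexes, so dependence on $Y$ is dependence on $m$. All $C^*$-algebras are real, $C(Y)$ consists of real-valued functions, and $\mathcal K$ denotes the compact operators over $\F$.

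We use two standard estimates. If $g$ is a smooth function with $g'$ compactly supported, then $\|[g(X_j),H]\|\le C_g\|[X_j,H]\|$. If $H$ is a mass, then $\sgn H$ is a flat mass and $\|[X_j,\sgn H]\|\le\|H^{-1}\|\,\|[X_j,H]\|$. We may therefore work with masses for which $\|H\|$ and $\|H^{-1}\|$ are bounded by a constant, and flatten at the end.

Equivalences can be composed, at the cost of adding their sizes. Let $\bar x$ be obtained from $x$ by negating $H$, $H_0$ and every $e_a$. On $x\oplus\bar x$ both masses anticommute with the flip of the two summands, and the flip is itself a mass. Rotating both masses to the flip joins $x\oplus\bar x$ to a trivial system without increasing the defect.

\subsection{Masses and $K$-theory}
For a unital $C^*$-algebra $B$, Karoubi \cite{Karoubi} describes $K_i(B)$ by pairs of masses $(H,H_0)$ on finitely generated projective $B$-modules with symmetries $e_1,\dots,e_i$. A pair represents zero exactly when $H\oplus h_*$ is homotopic to $H_0\oplus h_*$ for some flat mass $h_*$ on some module. By adding a complement, we may take that module to be free, with $h_*$ and the $e_a$ given by real scalar matrices.

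The groups $K_j(\F)$ are $\Z$, $\Z_2$ or $0$. We write $|\cdot|$ for word length in them.

\begin{lemma}\label{point}
A pair of flat masses on a module $V$ has a class of length at most $\dim V$. If the class is zero, the masses are joined by a $\pi$-Lipschitz path of flat masses.

Consequently, if $\mathcal B=\prod_aB(W_a)$ with each $W_a$ finite-dimensional over $\F$, then $K_j(\mathcal B)\to\prod_aK_j(\F)$ is injective for every $j$, and the coordinates of any one class have length $O(\dim W_a)$.
\end{lemma}

\begin{proof}
The unitary $u=H_0H$ commutes with the $e_a$ and satisfies $H_0uH_0=u^*$. On the complement of $V'=\ker(u+1)$ we use the path $H_0\exp(t\log u)$. On $V'$ we have $H=-H_0$. So the class of the pair is, up to sign, the Atiyah--Bott--Shapiro class of the Clifford module $(V',e_1,\dots,e_i,H_0)$. By the table of Clifford modules \cite{ABS}, its length is at most the number of irreducible summands, and it vanishes only if $V'$ has one more anticommuting self-adjoint unitary $e$. In that case we use $\cos(\pi t)H_0+\sin(\pi t)e$ on $V'$.

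A pair over $\mathcal B$ is a family of pairs on modules of dimension $O(\dim W_a)$. A family of $\pi$-Lipschitz paths is a path over $\mathcal B$. This gives the second statement.
\end{proof}

\subsection{The class of a system}
We recall the usual pairing with approximate homomorphisms. Let $D$ and $E$ be separable, with $E$ commutative, and let $\zeta\in K_j(D\otimes E)$. Write $D$ as an inductive limit of universal algebras for approximate relations, and lift $\zeta$ to a finite stage. Then any map $\theta$ into $\mathcal K$ that is close enough to a homomorphism, on a large enough finite subset of $D$, gives a class $\theta_\sharp(\zeta)\in K_j(\F\otimes E)$. This class is additive in $\theta$, and it is unchanged by unitary conjugation and by small perturbations. It agrees with the $E$-theory product for asymptotic morphisms. Any fixed naturality relation holds once $\theta$ is good enough.

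Let $\mathcal D$ be the universal $C^*$-algebra generated by $e_1,\dots,e_i$ and two flat masses $H,H_0$. Let $\mathcal J$ be the ideal generated by $H-H_0$. The quotient map splits, so the pair $(H,H_0)$ defines a class $\kappa\in K_i(\mathcal J)$. A system $x$ gives a representation of $\mathcal D$, and hence a map
\[
\theta_x(f\otimes b)=f(X)\,b\qquad(f\in C(Y),\ b\in\mathcal J).
\]
As the defect tends to zero, $\theta_x$ becomes an arbitrarily good approximate homomorphism, uniformly in $x$.

Let $U$ be an open regular neighborhood of $Y$ in a Euclidean space of dimension divisible by $8$. Spanier--Whitehead duality provides $\Delta\in K_0(C(Y)\otimes C_0(U))$ whose slant product identifies $K_i(Y)$ with $K_i(\F\otimes C_0(U))$. For $x$ of defect at most $\ve_0=\ve_0(m)$, define
\[
[x]=(\theta_x)_\sharp(\Delta\times\kappa)\in K_i(Y).
\]
This class is additive, constant on paths, zero on trivial systems, and natural for inclusions of subcomplexes. On a point it is the class of the pair $(H,H_0)$.

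\begin{lemma}\label{exist}
Every $\alpha\in K_i(Y)$ is the class of systems of arbitrarily small defect.
\end{lemma}

\begin{proof}
Let $A_i$ be the classifying algebra for $KO_i$ of \cite[Sections 3 and 4]{BL}, with $A_7=A_{-1}$. It is nuclear and homotopy symmetric, so the same holds for $C(Y)\otimes A_i$. For such an algebra, unsuspended $E$-theory \cite[Section 4]{BL} represents every $KK$-class by an asymptotic morphism. Thus $\alpha\in KK(C(Y)\otimes A_i,\F)$ comes from some $\theta_t\colon C(Y)\otimes A_i\to\mathcal K$.

Represent the generator of $K_i(A_i)$ by flat masses in $M_r(\widetilde A_i)$, with $H_0$ and the $e_a$ scalar and $H-H_0\in M_r(A_i)$. This gives a homomorphism $\mathcal J\to M_r(A_i)$. Through it we regard $\theta_t$ as defined on $D=C(Y)\otimes\mathcal J$, and $(\theta_t)_\sharp(\Delta\times\kappa)=\alpha$ for large $t$.

Choose $\rho_1,\dots,\rho_N\in C(Y)$ with $\sum\rho_a^2=1$, each supported within $\eta$ of a point $y_a\in Y$. Put
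\[
X=\diag(y_1,\dots,y_N),\qquad H_t=1_N\otimes H_0+\bigl[\theta_t(\rho_a\rho_b\otimes(H-H_0))\bigr]_{a,b}.
\]
For large $t$, a small perturbation makes $H_t$ a flat mass that agrees with $1_N\otimes H_0$ off a finite-dimensional submodule invariant under $X$ and $H_0$. On that submodule we obtain a system $x$ of defect $O(\eta)$. When $\eta$ is small and then $t$ is large, $\theta_x$ is close on any prescribed finite set to $(\mathrm{id}_{M_N}\otimes\theta_t)\circ j$. Here $j\colon D\to M_N(D)$ is conjugation by the isometric column $(\rho_a)$. Since $j$ induces the identity on $K$-theory, $[x]=\alpha$.
\end{proof}

\begin{lemma}\label{cover}
For any finite CW complex $Y$ we have $\Kk ik(Y)\cong R_i(Y)$, where $R=\tau_{\ge i-k}K$.
\end{lemma}

\begin{proof}
Since $\pi_jR=0$ for $j<i-k$, the map $R_i(Y^k)\to R_i(Y^{k+1})$ is onto and $R_i(Y^{k+1})\cong R_i(Y)$. The cofiber of $R\to K$ has homotopy only in degrees below $i-k$. Hence $R_i(Y^k)\to K_i(Y^k)$ is bijective and $R_i(Y^{k+1})\to K_i(Y^{k+1})$ is injective.
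\end{proof}

\section{Stretching a system}\label{sec:stretch}

Fix smooth functions $f,g_-\colon\R\to[0,1]$ such that $f=0$ on $(-\infty,-1]$, $f=1$ on $[1,\infty)$, $g_-=1$ on $(-\infty,1]$, and $g_-=0$ on $[2,\infty)$. Put $g_+(u)=g_-(-u)$ and $g=g_-g_+$. Let $L$ be a constant, large in terms of $m$ and $\ve_0$.

Let $x=(V,X,H,H_0)$ have defect at most $\ve$, and suppose that $w=L\ve\le1/6$. For $p\in[1/3,2/3]^m$ put
\[
u_j=(X_j-p_j)/w,\qquad \nu(y)=\#\{j:|y_j-p_j|<2w\}.
\]
Coordinates equal to $0$ or $1$ are never counted, so $\nu\le d$ on $Y^d$. The operators $f(u_j)$ and $g_\pm(u_j)$ commute with $H$ up to $O(1/L)$.

Let $\Lambda=\R^{2M+1}$ have basis $v_0,\dots,v_{2M}$, graded by the parity of the index. Define two odd self-adjoint operators by
\[
T^-=\sum_{l=1}^M(v_{2l-1}v_{2l}^*+v_{2l}v_{2l-1}^*),\qquad
T^+=\sum_{l=1}^M(v_{2l-1}v_{2l-2}^*+v_{2l-2}v_{2l-1}^*).
\]
Then $(T^-)^2=1-v_0v_0^*$ and $(T^+)^2=1-v_{2M}v_{2M}^*$.

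Let $\Gamma$ be the total grading of $\Lambda^{\otimes m}$. Let $T_j^\pm$ act as $T^\pm$ on the $j$th factor and as the grading on all earlier factors, so that operators with different $j$ anticommute. Let $Z_j$ act on the $j$th factor by $v_l\mapsto\frac l{2M}v_l$. We make $V\otimes\Lambda^{\otimes m}$ a module using $e_a\otimes\Gamma$, and we set
\[
\hat H=H\otimes\Gamma,\qquad\hat H_0=H_0\otimes\Gamma,\qquad T_j=(1-f(u_j))\otimes T_j^-+f(u_j)\otimes T_j^+ .
\]
Finally, let $\chi=\prod_j\chi_j$, where $\chi_j$ acts on $V$ and the $j$th factor as
\[
\chi_j=\diag\bigl(g_-(u_j),g(u_j),\dots,g(u_j),g_+(u_j)\bigr).
\]
At a site with $|u_j|\le1$ we have $\chi_j=1$. Where $u_j<-1$ we have $T_j=T_j^-$ and $\chi_j=\diag(1,g,\dots,g)$, and the case $u_j>1$ is symmetric. So $\chi$ commutes with every $T_j$.

\begin{defn}
The \emph{stretched system} $x(p,M)$ is $(V',Z,H',\hat H_0)$, where $V'$ is the range of $\chi$ and
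\[
H'=\sum_jT_j+G,\qquad G=\hat H_0+\chi(\hat H-\hat H_0)\chi .
\]
\end{defn}

If $V_y$ is the joint eigenspace of $X$ at $y$, then
\begin{equation}\label{count}
\dim V'\le\sum_y(2M+1)^{\nu(y)}\dim V_y .
\end{equation}

\begin{prop}\label{stretch}
Let $M\ge1/\ve$. Then $x(p,M)$ is a system on $Y$ of defect at most $C/M$, and it is $(C\ve,\dim V')$-equivalent to $x$. If $\nu\le k$ at every site of $x$, then $x(p,M)$ lies on $Y^k$.
\end{prop}

\begin{proof}
\emph{Step 1: a gap estimate.} Let $S=\sum_jS_j$, where at each site $S_j$ is an odd self-adjoint contraction in the $j$th factor, with gradings on the earlier factors. Suppose that $S_j=T_j^\pm$ wherever $\pm u_j\ge1$, and that $S_j\hat H+\hat HS_j=O(1/L)$. The $T_j$ satisfy these conditions.

Then $S$ commutes with $\chi$ and anticommutes with $\hat H_0$, so $SG+GS=O(1/L)$. On a basis vector where $\chi\ne1$, there is a $j$ with $|u_j|>1$ and $S_j^2=1$. Hence $S^2=\sum S_j^2\ge(1-\chi^2)^2$. Moreover
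\[
G=\hat H+(\hat H_0-\hat H)(1-\chi^2)+O(1/L).
\]
For a unit vector $\xi$ and $a=\|(1-\chi^2)\xi\|$, we conclude that
\[
\|(S+G)\xi\|^2\ge a^2+\max(0,1-2a)^2-O(1/L)\ge\tfrac15-O(1/L).
\]
In particular $H'$ is a mass with bounded inverse. Its defect is small because $[Z_j,H']=[Z_j,T_j]$ has norm at most $1/(2M)$.

\emph{Step 2: adding a trivial system.} Define $\chi^0$ like $\chi$, using the factors $\diag(1,g(u_j),\dots,g(u_j))$. It commutes with $S^0=\sum_jT_j^-$. On the range of $\chi^0$, take the positions $X$, the reference mass $\hat H_0$, and the operator
\[
H^0=S^0+\hat H_0+\chi^0(\hat H-\hat H_0)\chi^0 .
\]
The restriction to $V\otimes v_0^{\otimes m}$ is $x$. On the complement, $(S^0)^2\ge1$ and $S^0$ anticommutes with the other two terms. There we can scale the last term to zero and then scale $S^0$ to zero, keeping the square at least $1$. So this system is joined to the sum of $x$ and a trivial system.

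\emph{Step 3: a rotation.} Consider the orthogonal operator on $\Lambda$ that fixes the odd basis vectors, sends $v_{2l}$ to $v_{2l-2}$ for $l\ge1$, and sends $v_0$ to $\pm v_{2M}$. It conjugates $T^-$ to $T^+$. With the sign chosen to give determinant one, it equals $\exp\Omega$ for an even skew-adjoint $\Omega$ with $\|\Omega\|\le\pi$. Let $\Omega_j$ act as $\Omega$ on the $j$th factor, and put
\[
\mathcal U=\exp\Bigl(\sum_jf(u_j)\otimes\Omega_j\Bigr).
\]
This unitary commutes with $X$, $\hat H_0$ and the symmetries. It satisfies $\mathcal U\chi^0\mathcal U^*=\chi$ and $\|[\mathcal U,\hat H]\|=O(1/L)$, uniformly in $M$.

Each point of the segment from $\mathcal UH^0\mathcal U^*$ to $H'$ is within $O(1/L)$ of an operator $S+G$ as in Step 1, with $S_j$ a convex combination of $\mathcal UT_j^-\mathcal U^*$ and $T_j$. So this segment is a path of masses on $V'$ with bounded inverses. Their commutators with $X_j$ have norm at most $\ve$.

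\emph{Step 4: moving the sites.} Now use the commuting positions $(1-t)X+tZ$, which have defect at most $\ve$. Let $(y,z)$ be a joint eigenvalue of $(X,Z)$ on $V'$. If $y_j\le p_j-2w$ then $z_j=0$, and if $y_j\ge p_j+2w$ then $z_j=1$. Hence $z$ lies in the smallest face containing $y$, so the sites stay in $Y$. Also, at most $\nu(y)$ coordinates of $z$ lie in $(0,1)$.
\end{proof}

\begin{cor}\label{average}
Let $M=\lceil1/\ve\rceil$ and choose $p$ uniformly at random. The expected size of $x(p,M)$ is at most $C\dim V$.
\end{cor}

\begin{proof}
For fixed $y$, the events $|y_j-p_j|<2w$ are independent, and each has probability at most $12w$. So the mean of \eqref{count} is at most $(1+24Mw)^m\dim V$, and $Mw\le2L$.
\end{proof}

\begin{cor}\label{small}
For $\alpha\in K_i(Y^k)$ and $\ve\le\ve_0$, there is a system on $Y^k$ of class $\alpha$, defect at most $\ve$ and size at most $C_\alpha\ve^{-k}$.
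\end{cor}

\begin{proof}
Fix one system of class $\alpha$ and sufficiently small defect, using Lemma~\ref{exist}. Stretch it with $M$ of order $1/\ve$, and use $\nu\le k$ in \eqref{count}.
\end{proof}

\section{The index on a top cell}\label{sec:top}

In this section $\dim Y\le d$. We write $\ind_\sigma(x)$ for the components of the image of $[x]$ in
\[
K_i(Y,Y^{d-1})=\bigoplus_{\dim\sigma=d}K_{i-d}(\F).
\]
By naturality, $\ind_\sigma(x)=(\theta_x)_\sharp(\beta\times\kappa)$, where $\beta\in K_{-d}(C_0(\sigma^\circ))$ is the Bott class of the open face $\sigma^\circ$. We set $Y^{-1}=\emptyset$.

\begin{prop}\label{top}
Let $x$ have defect at most $\ve\le c$ and size $n$. Then
\[
\sum_\sigma|\ind_\sigma(x)|\le Cn\ve^d .
\]
If all these indices vanish, then $x$ is $(C\ve,Cn)$-equivalent to a system on $Y^{d-1}$.
\end{prop}

\begin{proof}
By Proposition~\ref{stretch} and Corollary~\ref{average}, we may replace $x$ by $x'=x(p,M)$, with $M=\lceil1/\ve\rceil$ and size at most $Cn$.

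\emph{Step 1: $x'$ is periodic on each open $d$-face.} Number the coordinates so that the first $d$ are free on $\sigma$. At all sites of $x'$ in $\sigma^\circ$, the operator $\chi$ is given by the same function $\chi_\sigma$ of $X$. Let $V_\sigma\subseteq V$ be its range. Then
\begin{equation}\label{cell}
(2M-1)^d\dim V_\sigma\le Cn .
\end{equation}
Because $\dim Y\le d$, the sites of $x$ that contribute to $V_\sigma$ lie in $\sigma$. So $T_j$ vanishes over $\sigma^\circ$ for $j>d$.

It follows that over $\sigma^\circ$ the mass $H'$ agrees with an operator $h$ on $V_\sigma\otimes\ell^2(\Z^d)$, given by the same formula with $\chi_\sigma$ and with $d$ doubly infinite chains. The gap estimate of Proposition~\ref{stretch} applies to $h$. This operator has period two, so
\[
h\in B(W)\otimes C^*(\Z^d),\qquad W=V_\sigma\otimes(\R^2)^{\otimes d}.
\]
Let $\omega_\sigma\in K_i(\F\otimes C^*(\Z^d))$ be the class of $(h,\hat H_0)$.

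For every $B$ there is a natural splitting
\begin{equation}\label{split}
K_i(B\otimes C^*(\Z^d))=\bigoplus_{I\subseteq\{1,\dots,d\}}K_{i-|I|}(B).
\end{equation}
Its top summand $K_{i-d}(B)$ is the common kernel of the $d$ maps that send one generator of $\Z^d$ to $1$. Sending the $j$th generator to $1$ turns $T_j^-$ and $T_j^+$ into the same unitary, so $(\sum_lT_l)^2\ge1$. We may then scale away $\chi_\sigma(\hat H-\hat H_0)\chi_\sigma$, and afterwards $\sum_lT_l$, without closing the gap. Therefore $\omega_\sigma$ lies in the top summand $K_{i-d}(\F)$.

\emph{Step 2: the index determines $\omega_\sigma$.} Let $N$ be the tuple of position operators on $\ell^2(\Z^d)$. The formula $\varphi\otimes a\mapsto\varphi(tN)a$, with $t\to0$, defines an asymptotic morphism on $C_0((0,1)^d)\otimes C^*(\Z^d)$. Applying it to $\beta\times\omega$, for $\omega$ in the top summand, defines an endomorphism $\iota$ of $K_{i-d}(\F)$. It does not depend on $x$.

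On $C_0(\sigma^\circ)\otimes\mathcal J$, the map $\theta_{x'}$ is close to the map defined by $h$ on the lattice of mesh $t=1/M$. To see this, approximate $\sgn$ by a polynomial and use that $H'$ and $h$ agree over $\sigma^\circ$. The error tends to zero with $\ve$, uniformly in $x$. The norm, inverse and hopping range of $h$ are uniformly bounded, so the defect stays small as the mesh shrinks to zero. Hence
\[
\ind_\sigma(x)=\iota(\omega_\sigma).
\]
Apply this formula on the sphere $\partial[0,1]^{d+1}$. By Lemma~\ref{exist}, every element of $K_{i-d}(\F)$ occurs there as an index. So $\iota$ is onto, and hence $\iota=\pm1$.

\emph{Step 3: uniform bounds.} Take the family of all triples $(W,h,\hat H_0)$ that arise in Step 1, from all systems, and put $\mathcal B=\prod B(W)$. The uniform bounds on $h$ make this family a single pair of masses over $\mathcal B\otimes C^*(\Z^d)$. Lemma~\ref{point} and \eqref{split} give $|\omega_\sigma|\le C\dim W$. Together with \eqref{cell}, this proves the first assertion.

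Now restrict the product to the triples with $\omega_\sigma=0$. By the injectivity in Lemma~\ref{point}, the resulting pair represents zero. So there are a scalar flat mass $h_*$ on a free $\mathcal B$-module and a path of masses $h^t$ from $h\oplus h_*$ to $\hat H_0\oplus h_*$. Approximating by Fej\'er means, we can take this path to be polygonal, with vertices of finite support in $\Z^d$.

Reading off coordinates, we find that each such triple needs at most $C\dim W$ extra dimensions per period cell. Its path $h^t$ has norm, inverse, hopping range and Lipschitz constant bounded by $C$.

\emph{Step 4: opening a hole.} Suppose that all indices vanish. Add the trivial module with mass $h_*$ to each period cell inside each $\sigma^\circ$. By \eqref{cell} the size remains at most $Cn$.

Let $b\colon[0,1]^d\to[0,1]$ be a fixed smooth function that equals $1$ on $[1/3,2/3]^d$ and is supported in $[1/4,3/4]^d$. For $s\in[0,1]$, replace the block of the mass between the cells at $z,z'\in\sigma^\circ$ by
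\[
\tfrac12\bigl(h^{sb(z)}+h^{sb(z')}\bigr)_{z,z'} .
\]
This changes nothing away from the support of $b$. Call the result $H'_s$. It is self-adjoint and anticommutes with the symmetries. It is a sum of boundedly many bounded operators, each of which shifts $Z$ by a vector of length $O(\ve)$. So its defect is $O(\ve)$.

To see that $H'_s$ is invertible, take a partition of unity $\sum\rho_a^2=1$ at scale $\sqrt\ve$, with $\sum_a|\rho_a(z)-\rho_a(z')|^2\le C|z-z'|^2/\ve$. Then
\[
\sum_a\|[\rho_a(Z),H'_s]\xi\|^2\le C\ve\|\xi\|^2 .
\]
On the range of $\rho_a(Z)$, the operator $H'_s$ either equals $H'_0$ or is within $O(\sqrt\ve)$ of some $h^t$. It is therefore uniformly bounded below there. Summing over $a$ shows that $H'_s$ has a bounded inverse when $\ve$ is small.

At $s=1$, the cells that meet $[2/5,3/5]^d\subseteq\sigma$ form a trivial direct summand, which we discard. Let $\psi\colon\R\to[0,1]$ be smooth, equal to $0$ below $2/5$ and to $1$ above $3/5$. Move each $Z_j$ linearly to $\psi(Z_j)$. The sites stay in their faces and end in $Y^{d-1}$, and the defect remains $O(\ve)$.
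\end{proof}

\section{Connective $K$-homology via unitaries}\label{sec:main}

\subsection{The invariant}
Let $x$ have defect at most $\ve$ and size at most $n$. Choose $w$ with $L\ve\le w\le1/6$ and $nw^{k+1}\le c_1$. Call $p\in[1/3,2/3]^m$ \emph{good} if $\nu\le k$ at every site. A random $p$ fails to be good with probability at most $2^mn(12w)^{k+1}$. We fix $c_1$ so that this is at most $1/(10(m+1))$. If $k=\dim Y$, every $p$ is good and no condition on $n$ is needed.

Let $x_p$ be the system obtained from $x$ by replacing each $X_j$ by $f((X_j-p_j)/w)$. Its defect is $O(1/L)$, which is at most $\ve_0$ by the choice of $L$. It lies on $Y^k$ when $p$ is good, and then it has a class $\gamma(x,p)\in\Kk ik(Y)$.

\begin{lemma}\label{majority}
One value of $\gamma(x,p)$ is taken with probability at least $9/10$. This value does not depend on $w$.
\end{lemma}

\begin{proof}
Suppose that $p$ and $p'$ are good and differ in only one coordinate. Along the segment between them we have $\nu\le k+1$ at every site. So $x_p$ and $x_{p'}$ are joined by a path on $Y^{k+1}$, and $\gamma(x,p)=\gamma(x,p')$.

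Choose $p$ and $q$ independently. With probability at least $9/10$, all $m+1$ of the points $(q_1,\dots,q_j,p_{j+1},\dots,p_m)$ are good, and then $\gamma(x,p)=\gamma(x,q)$. Hence the squares of the probabilities of the various values sum to at least $9/10$. So one of these probabilities is at least $9/10$.

A point that is good for $w$ stays good as $w$ decreases, and then $x_p$ moves along a path on $Y^k$. This gives the last assertion.
\end{proof}

We define $\gamma_k(x)$ to be this value. Moving the sites linearly joins $x$ to $x_p$ without leaving their faces. So $\gamma_k(x)$ maps to $[x]\in K_i(Y)$. For the same reason, if $x$ lies on $Y^k$, then $\gamma_k(x)$ is the image of its class in $K_i(Y^k)$. It is also clear that $\gamma_k(x)$ maps to $\gamma_l(x)$ for $l\ge k$.

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
For additivity, choose one $p$ that gives the majority value for $x$, $x'$ and $x\oplus x'$. Trivial systems have invariant zero.

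Let $x^t$ be a path. For $t$ near $t_0$, every site of $x^t$ is within $w$ of a site of $x^{t_0}$. Goodness was defined using slabs of half-width $2w$, while $f$ is constant on each side of $[-1,1]$. So if $p$ is good for $x^{t_0}$, the systems $(x^t)_p$ form a path on $Y^k$ for all these $t$. Choosing a $p$ that gives the majority value for both $x^t$ and $x^{t_0}$, we see that $\gamma_k(x^t)$ is locally constant. This proves (1). Part (2) follows from Corollary~\ref{small}.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{descend}
Let $x$ be a system on $Y^d$ of defect at most $\ve\le c$ and size $n$, whose class in $K_i(Y^{d+1})$ is zero. Then $x$ is $(C\ve,C(n+\ve^{-d}))$-equivalent, on $Y$, to a system on $Y^{d-1}$ whose class in $K_i(Y^d)$ is zero.
\end{lemma}

\begin{proof}
The class $[x]\in K_i(Y^d)$ lies in the image $\mathcal N$ of the boundary map
\[
\partial\colon K_{i+1}(Y^{d+1},Y^d)=C_{d+1}(Y;K_{i-d}(\F))\longrightarrow K_i(Y^d).
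\]
The group $\mathcal N$ is generated by the images of classes $\beta_\tau\in K_i(\partial\tau)$, one for each $(d+1)$-face $\tau$ of $Y$, where $\beta_\tau$ vanishes in $K_i(\tau)$.

The composite of $\partial$ with the indices $(\ind_\sigma)_\sigma$ is the cellular boundary. Since the Atiyah--Hirzebruch spectral sequence degenerates rationally, $\partial$ sends cellular cycles to torsion elements. So the indices define a homomorphism on the finitely generated group $\mathcal N$ with finite kernel. By Proposition~\ref{top}, we can therefore write
\[
[x]=\sum_\tau a_\tau\beta_\tau,\qquad\sum_\tau|a_\tau|\le C(n\ve^d+1).
\]

By Corollary~\ref{small}, $\beta_\tau$ is the class of a system $x_\tau$ on $\partial\tau$ of defect at most $\ve$ and size at most $C\ve^{-d}$. Contracting its sites linearly to a vertex of $\tau$ does not increase the defect. Lemma~\ref{point} then joins it to a trivial system. The same holds for $\bar x_\tau$.

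Add to $x$, for each $\tau$, $|a_\tau|$ copies of $x_\tau$ or of $\bar x_\tau$, so as to cancel its class in $K_i(Y^d)$. The result is equivalent to $x$ on $Y$ and has size at most $C(n+\ve^{-d})$. Its indices vanish. By Proposition~\ref{top} it is equivalent on $Y^d$ to a system on $Y^{d-1}$, whose class in $K_i(Y^d)$ is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Suppose that $\gamma_k(x)=\gamma_k(x')$, and put $z=x\oplus\bar x'$. We take $c$ small enough that $\gamma_k$ is still defined after the defect and the size are multiplied by the constants below. Then $\gamma_k(z)=0$.

By Corollary~\ref{average} and Markov's inequality, there is a good $p$ for which $z_1=z(p,\lceil1/\ve\rceil)$ has size at most $Cn$. By Proposition~\ref{stretch}, $z_1$ lies on $Y^k$ and is $(C\ve,Cn)$-equivalent to $z$. Hence $\gamma_k(z_1)=0$, which says that the class of $z_1$ vanishes in $K_i(Y^{k+1})$.

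Now apply Lemma~\ref{descend} for $d=k,k-1,\dots,0$. This shows that $z$ is $(C\ve,C(n+\ve^{-k}))$-equivalent to the zero system. So $x\oplus\bar x'\oplus x'$ is equivalent to both $x$ and $x'$ within the required bounds.
\end{proof}

\section{Almost commuting matrices}\label{sec:tuples}

In this section $i=0$ and $Y$ is connected. A \emph{$\delta$-tuple on $Y$} of size $n$ is a tuple $A=(A_1,\dots,A_m)$ of self-adjoint matrices in $M_n(\F)$ such that $\|[A_j,A_l]\|\le\delta$ and
\begin{equation}\label{spec}
\Bigl(\sum_j\|(A_j-\lambda_j)\xi\|^2\Bigr)^{1/2}\ge\bigl(\dist(\lambda,Y)-\sqrt\delta\bigr)\|\xi\|
\qquad(\lambda\in\R^m,\ \xi\in\F^n).
\end{equation}
Condition \eqref{spec} says that the approximate joint eigenvalues lie near $Y$. We put $\ve=\sqrt\delta$.

A system of defect at most $\ve$ gives a $C\delta$-tuple on $Y$ by compressing $X$ to the range of $P=(1+H)/2$, as in \cite{HL}. Both conditions follow from $\|(1-P)X_jP\|\le\ve$. We need a converse that controls the size.

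\begin{lemma}\label{dilate}
Let $A$ be a $\delta$-tuple on $Y$ of size $n$. There are a space $V$ with $\dim V\le Cn$, a commuting self-adjoint tuple $X$ on $V$ with joint spectrum in $Y$, and an isometry $W\colon\F^n\to V$, such that $\|X_jW-WA_j\|\le C\ve$.
\end{lemma}

\begin{proof}
Take a smooth real function $\rho$ supported in $[-1,1]$ with $\sum_{a\in\Z}\rho(t-a)^2=1$. The column $R_j=(\rho(A_j/\ve-a))_{a\in\Z}$ is an isometry. For $|\zeta|=1$ put $F_\zeta(t)=\sum_a\zeta^a\rho(t-a)$. By Poisson summation, $F_\zeta$ is a trigonometric series whose derivative has uniformly summable coefficients. Complexifying and using Parseval's identity in $\zeta$, we get
\[
\|(A_l\otimes1)R_j-R_jA_l\|\le\sup_\zeta\|[F_\zeta(A_j/\ve),A_l]\|\le C\delta/\ve=C\ve .
\]
Composing the $R_j$ gives an isometry $R\colon\F^n\to\F^n\otimes\ell^2(\Z^m)$ with components
\[
R_{(a)}=\rho(A_m/\ve-a_m)\cdots\rho(A_1/\ve-a_1).
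\]
If $X_j$ is multiplication by $\ve a_j$, then $\|X_jR-RA_j\|\le C\ve$. Hence the projection $P=RR^*$ satisfies $\|[X_j/\ve,P]\|\le C$. So $P$ is within $1/4$ of its Fej\'er mean of some order $r=r(m)$.

Let $Q_a$ be the spectral projection of $R_{(a)}R_{(a)}^*$ for $(\eta^2,1]$, and let $Q=\bigoplus_aQ_a$. Every block of $(1-Q)P(1-Q)$ has norm at most $\eta^2$. For a suitable $\eta=\eta(m)$ this gives
\[
\|(1-Q)P(1-Q)\|\le\tfrac14+(2r+1)^m\eta^2\le\tfrac12 .
\]
Let $V$ be the range of $Q$. Since $P$ has trace $n$, we have $\dim V\le n/\eta^2$. The operator $R^*QR$ is at least $1/2$ and commutes with each $A_j$ up to $C\ve$. So $W=QR(R^*QR)^{-1/2}$ is an isometry with $\|X_jW-WA_j\|\le C\ve$.

If $Q_a\ne0$, there is a unit vector $v$ for which $\xi=R_{(a)}^*v$ has norm greater than $\eta$. Also $\|(A_j-\ve a_j)\xi\|\le C\ve$. By \eqref{spec}, the site $\ve a$ is within $C\ve$ of $Y$. We finish by moving each site to a nearest point of $Y$.
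\end{proof}

We call $(V,X,2WW^*-1,-1)$ a \emph{dilation} of $A$. It is a system of defect $O(\ve)$. Let $\widetilde K_0^{\langle k\rangle}(Y)$ be the quotient of $\Kk0k(Y)$ by the class of a point. Below, commuting tuples are understood to have joint spectrum in $Y$.

\begin{thm}\label{tuples}
Let $\delta\le c$ and $0\le k\le m$.
\begin{enumerate}
\item The $\delta$-tuples on $Y$ of size at most $c\,\delta^{-(k+1)/2}$ have an additive invariant in $\widetilde K_0^{\langle k\rangle}(Y)$. It is constant on paths and vanishes on commuting tuples.
\item Every value is attained, for all small $\delta$, by a $\delta$-tuple of size $O(\delta^{-k/2})$.
\item Let two $\delta$-tuples of size at most $n\le c\,\delta^{-(k+1)/2}$ have the same invariant. After a commuting tuple is added to each, they are joined up to unitary equivalence by a path of $C\delta$-tuples on $Y$ of size at most $C(n+\delta^{-k/2})$.
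\end{enumerate}
For $k=\dim Y$ the bound $c\,\delta^{-(k+1)/2}$ can be omitted.
\end{thm}

\begin{proof}
The invariant is the image of $\gamma_k$ of a dilation. Suppose that $W$ and $W'$ dilate tuples at distance at most $\ve$. The isometries $\cos t\,W\oplus\sin t\,W'$ into $V\oplus V'$ give an equivalence of the two dilations with defect $O(\ve)$. So the invariant is well defined and locally constant. A commuting tuple is its own dilation, and its sites can be moved to one vertex. This proves (1).

For (2), compress a system $(V,X,H,H_0)$ given by Theorem~\ref{main}(2) with defect $\ve/C$. The resulting tuple has the dilation $(V,X,H,-1)$. Rotating the reference mass $H_0\oplus-1$ to $-1\oplus H_0$ shows that this dilation is equivalent to the sum of $(V,X,H,H_0)$ and $(V,X,H_0,-1)$. The second summand contributes a multiple of the class of a point.

For (3), first add scalar tuples so that the two sizes agree. The dilations then have the same $\gamma_k$, since the image of $\gamma_k$ in the $K_0$ of a point is the size of the tuple. Apply Theorem~\ref{main}(3) and compress along the path. Trivial systems compress to commuting tuples.

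It remains to join $A$ to $A'=W^*XW$. For $A^t=(1-t)A+tA'$ we have
\[
[A^t_j,A^t_l]=(1-t)[A_j,A_l]+t[A'_j,A'_l]-t(1-t)[A'_j-A_j,A'_l-A_l].
\]
Since $\|A'_j-A_j\|\le C\ve$, this is a path of $C\delta$-tuples on $Y$.
\end{proof}

\section{Sharp sizes and examples}\label{sec:ex}

Fix a word length $|\cdot|$ on each of the finitely generated groups $K_i(Y^d)$. Let $N_\ve(\alpha)$ be the least size of a system on $Y$ of class $\alpha$ and defect at most $\ve$.

\begin{thm}\label{size}
Uniformly in $\ve\le c$ and $\alpha\in K_i(Y)$, and up to constant factors in both directions,
\[
N_\ve(\alpha)\asymp\min\Bigl\{\sum_{d=0}^{\dim Y}\ve^{-d}|\alpha_d|\ :\ \alpha_d\in K_i(Y^d),\ \sum_d\alpha_d=\alpha\text{ in }K_i(Y)\Bigr\}.
\]
\end{thm}

\begin{proof}
For the upper bound, apply Corollary~\ref{small} to the generators and take direct sums.

For the lower bound, let $x$ be a system of size $n$ on $Y^d$. Subgroups of finitely generated abelian groups are undistorted. So by Proposition~\ref{top} there is an $\alpha_d\in K_i(Y^d)$ with the same indices as $x$ and with $|\alpha_d|\le Cn\ve^d$. Add to $x$ a system of class $-\alpha_d$ and size at most $C|\alpha_d|\ve^{-d}\le Cn$. By Proposition~\ref{top}, the sum can be moved to $Y^{d-1}$ with defect at most $C\ve$ and size at most $Cn$. Start with $d=\dim Y$ and repeat down to $d=0$.
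\end{proof}

The cost of trivializing a system is determined just as sharply.

\begin{cor}\label{cost}
Let $k<l\le\dim Y$, and suppose that $\gamma\in\Kk ik(Y)$ is nonzero in $\Kk i{l-1}(Y)$ and zero in $\Kk il(Y)$. Let $x$ represent $\gamma$ as in Theorem~\ref{main}(2), and fix $r\ge1$. For small $\ve$, the system $x$ is $(C\ve,C\ve^{-l})$-equivalent to zero, but it is not $(r\ve,c(r\ve)^{-l})$-equivalent to zero.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main}(3) to $\gamma_l$ and Theorem~\ref{main}(1) to $\gamma_{l-1}$.
\end{proof}

\begin{remark}
A closed submanifold of a Euclidean space is homotopy equivalent to some cubical $Y$, by maps and homotopies that extend smoothly to the ambient spaces. Applying a fixed smooth map to the positions preserves the size of a system and multiplies its defect by a bounded factor. Also, Lemma~\ref{dilate} holds for any compact set. So our results apply to round spheres, tori and all other closed manifolds, with constants depending on the manifold.
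\end{remark}

\begin{example}
Take $Y=S^d$. A $\delta$-tuple with nonzero reduced class exists exactly when $K_{-d}(\F)\ne0$, and its least size has order $\delta^{-d/2}$. Thus five real symmetric matrices on $S^4$ need size of order $\delta^{-2}$ to carry the integer invariant. Four self-dual matrices on $S^3$ need size of order $\delta^{-3/2}$ to carry the $\Z_2$ invariant of three-dimensional topological insulators. Eight real symmetric matrices on $S^7$ need size of order $\delta^{-7/2}$.
\end{example}

\begin{example}
Take $\F=\R$, $i=3$ (class DIII) and $Y=\C P^2=S^2\cup_\eta e^4$. The generator of the reduced group $KO_3(S^2)\cong\Z_2$ is killed by the top cell. So a nontrivial two-dimensional system on $S^2$, with on the order of $\ve^{-2}$ orbitals, can be deformed to an atomic limit inside $\C P^2$. By Corollary~\ref{cost}, the deformation requires on the order of $\ve^{-3}$ orbitals.
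\end{example}

\begin{example}\label{adams}
Let $q$ be an odd prime and let $P=S^{2a}\cup_qe^{2a+1}$, with $a$ large. Adams \cite{Adams} constructed a map $\Sigma^{2q-2}P\to P$ that induces an isomorphism in complex $K$-theory. Its mapping cone $Y$ has no reduced $K$-homology at all. Nevertheless, for $\F=\C$,
\[
\widetilde K_0^{\langle k\rangle}(Y)=\begin{cases}\Z_q&2a\le k<2a+2q-2,\\0&\text{otherwise.}\end{cases}
\]
By Theorem~\ref{tuples}, there are $\delta$-tuples on $Y$ of size $O(\delta^{-a})$ with nonzero invariant. To deform them to commuting tuples through $O(\delta)$-tuples on $Y$, it is necessary and sufficient to stabilize to a size of order $\delta^{-a-q+1}$.
\end{example}

\end{document}
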